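\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
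\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Hecke-equivariant bundles on the ordinary locus]{Hecke-equivariant vector bundles on the ordinary locus via the Hodge--Tate period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every vector bundle on the ordinary locus of the modular tower with a smooth action of $\SL_2(\mathbb A_f^p)$ comes from a representation of $\Z_p^\times$ through the Igusa tower. This holds for every prime $p$ and in every rank, both with torsion coefficients and on the rigid generic fibre. In particular, there are no $p$-adic weights beyond those of Serre and Katz: weight space is the moduli space of Hecke-equivariant line bundles. As an application, we characterise nowhere vanishing $p$-adic modular forms $f$ of level one by the modularity of the ratios $f(q^\ell)/f(q)$.
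\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the weight of a modular form is recorded by the factor of automorphy $(cz+d)^j$. This factor is a cocycle for all of $\SL_2(\Q)$, and not just for a congruence subgroup, which is why one can define Hecke operators. In algebraic terms, the line bundle $\omega^j$ on the tower of modular curves is equivariant for an adelic group.

In the $p$-adic theory one removes the supersingular locus, and many more equivariant bundles appear. Following Serre \cite{Ser} and Katz \cite{Katz}, any continuous representation $\rho$ of $\Z_p^\times$ defines a bundle $\omega^\rho$ on the ordinary locus, by descent from the Igusa tower. The line bundles among these are parametrised by weight space, which is the base of Hida families and of the eigencurve. One would like to know whether this supply of weights is complete.

\begin{question}\label{q:main}
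Does every Hecke-equivariant vector bundle on the ordinary locus come from the Igusa tower? In particular, is every $p$-adic weight a character of $\Z_p^\times$?
\end{question}

In this article, we show that the answer is yes.

To be precise, let $k=\overline{\F}_p$ and $W=W(k)$. Let $X=\varprojlim X_N$ be the tower of connected compactified modular curves over $W$ of full level $N$ prime to $p$. It carries an action of $G:=\SL_2(\mathbb A_f^p)$. We consider two kinds of coefficient rings $A$:
\begin{itemize}
\item[(a)] $A$ is an Artinian local $W$-algebra with residue field $k$. Then $X^{\ord}_{N,A}$ denotes the complement of the supersingular points in $X_{N,A}$, an affine scheme.
\item[(b)] $A$ is a finite extension of $W[1/p]$. Then $X^{\ord}_{N,A}$ denotes the complement of the supersingular residue discs in the rigid curve $X_{N,A}^{\mathrm{an}}$, an affinoid.
\end{itemize}
In both cases the cusps are included, and we set $R_A:=\varinjlim_N\OO(X_{N,A}^{\ord})$.

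\begin{defn}\label{d:hecke}
A \emph{Hecke bundle on the ordinary locus} over $A$ is a finitely generated projective $R_A$-module with a semilinear action of $G$ in which every element has open stabiliser.
\end{defn}

\begin{thm}\label{t:main}
Let $p$ be any prime, and let $A$ be as in (a) or (b). Then $\rho\mapsto\omega^\rho$ is an equivalence of categories
\[
\left\{\begin{array}{c}\text{continuous representations of }\Z_p^\times\\ \text{on finite free $A$-modules}\end{array}\right\}
\xrightarrow{\ \sim\ }
\left\{\begin{array}{c}\text{Hecke bundles on the}\\ \text{ordinary locus over }A\end{array}\right\}.
\]
\end{thm}

In rank one, this gives weight space an intrinsic meaning.

\begin{cor}\label{c:weight}
On rings $A$ as in (a), the functor of isomorphism classes of Hecke line bundles on the ordinary locus is represented by $\Spf W[[\Z_p^\times]]$.
\end{cor}

The theorem also has a concrete consequence for $q$-expansions. Coleman \cite{Col} defines Hecke operators in a $p$-adic weight $\kappa$ by using that, for the Eisenstein series $E_\kappa$, the ratios $E_\kappa(q^\ell)/E_\kappa(q)$ are modular functions. We show that only modular forms have this property.

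\begin{thm}\label{t:q}
Let $A$ be a complete Noetherian local $W$-algebra with residue field $k$, and let $f\in A[[q]]^\times$. Suppose that for every prime $\ell\neq p$, the series $f(q^\ell)/f(q)$ is the $q$-expansion of an invertible function on the formal ordinary locus of $X_0(\ell)$ over $A$. Then $f$ is the $q$-expansion of a nowhere vanishing $p$-adic modular form of level one and of some weight $\kappa:\Z_p^\times\to A^\times$.
\end{thm}

\subsection{What is new}
The sheaves $\omega^\kappa$ have been extended beyond the ordinary locus in several ways \cite{Col,AIS,Pil,CHJ,BHW}, and these constructions have been compared with each other. All of them take a character of $\Z_p^\times$ as their input. We know of no earlier result in the converse direction, and we have not seen Question~\ref{q:main} recorded as a conjecture. The closest work we are aware of is that of Krishnamoorthy \cite{Kri}. He studies line bundles that are invariant under a correspondence of projective curves, and shows that those of degree zero form a finite group scheme if the correspondence has no core. Our setting differs in the following ways.

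\begin{itemize}
\item The ordinary locus is affine, so there is no a priori finiteness. Indeed, as $\SL_2(\Q_\ell)$ is an amalgam of two compact groups, \emph{any} invertible matrix of functions on the ordinary locus of $X_0(\ell)$ defines an $\SL_2(\Q_\ell)$-equivariant bundle. The rigidity in Thm.~\ref{t:main} comes from the interaction of different primes.
\item We allow arbitrary rank and assume no structure at $p$. There is no $U_p$-operator, no connection, and no overconvergence.
\item We assume no boundedness. The action of $G$ might have poles of unbounded order at the supersingular points, and in case (b) it might preserve no integral structure. That neither happens is part of the theorem.
\end{itemize}

We treat only the modular curve, and we use the action of all primes $\ell\ne p$. For a bundle on a strict neighbourhood of the ordinary locus, the theorem describes its restriction to the ordinary locus and no more.

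\subsection{Strategy of the proof}
The main case is $A=k$. In \S\ref{s:cusps}, we show by elementary arguments at the cusps that an equivariant bundle on the complete curve $X_k$ is a successive extension of powers of $\omega$. In \S\ref{s:ss}, we show that every Hecke bundle extends to the complete curve, by applying Monod's superrigidity theorem \cite{Mon} to the stabiliser of a supersingular point.

It remains to split the extensions over the Igusa tower, which is a vanishing statement for the first cohomology of $G$. We prove this in \S\ref{s:HT} by passing to characteristic zero and using Scholze's Hodge--Tate period map \cite{Sch15}. The technique of studying completed cohomology through sheaves on $\PP^1$ is due to Scholze and was developed by Pan \cite{Pan}. We apply it to the quotient of the perfectoid modular curve by $G$. Both globally and over Drinfeld's upper half-plane, this quotient has the same first cohomology as the base. The fibres over the remaining points $\PP^1(\Q_p)$ are Igusa varieties, and a Mayer--Vietoris argument shows that they cannot contribute.

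We deduce case (a) and Thm.~\ref{t:q} in \S\ref{s:torsion}. In \S\ref{s:rigid}, we reduce case (b) to case (a) by constructing an invariant lattice.

\subsection{Notation}
The letter $\ell$ denotes a prime different from $p$, and $N\geq 3$ an integer prime to $p$. We write $G_\ell=\SL_2(\Q_\ell)$, $K=\SL_2(\widehat\Z^p)$, and $K(N)\subseteq K$ for the principal congruence subgroup. An action is \emph{smooth} if all stabilisers are open. Cochains on $G$ are always locally constant.

The groups $G_\ell$ and $G$ have no proper open normal subgroups. We often use the following consequences: they act trivially on any finite set or finite-dimensional vector space on which they act smoothly, and their locally constant homomorphisms to abelian groups are trivial.

\section{Hecke bundles and the cusps}\label{s:cusps}

In this section we recall the Igusa tower and use the action of $G$ near the cusps to obtain some first rigidity statements. Until \S\ref{s:rigid}, the ring $A$ is as in (a). We omit it from the notation for rings and Igusa curves if $A=k$.

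\subsection{The Igusa tower}
We refer to \cite{KM} for the following. The curve $X_N$ compactifies the moduli space of elliptic curves $E$ with a level $N$ structure of fixed Weil pairing. The transition maps are \'etale away from the cusps and tamely ramified at the cusps. The group $G$ acts through prime-to-$p$ quasi-isogenies of degree one. Hence $\omega$ and the sheaf $\Omega^1(\log)$ of logarithmic differentials are equivariant, and the Hasse invariant $\Ha\in H^0(X_k,\omega^{p-1})$ is invariant.

For $m\geq0$, let $\Ig_{m,A}\to X_A^{\ord}$ be the finite \'etale $(\Z/p^m)^\times$-torsor of isomorphisms $\mu_{p^m}\cong\widehat E[p^m]$. We set
\[R_{m,A}:=\OO(\Ig_{m,A}),\qquad \VV_A:=\varinjlim_m R_{m,A}.\]
These are flat $A$-algebras with commuting smooth actions of $G$ and $\Z_p^\times$. By Igusa's theorem, $R_m$ is a domain. We write $R_m^\circ$ for the ring of functions on the complement of the cusps in $\Ig_m$. Hecke bundles on $\Ig_{m,A}$ are defined as in Defn.~\ref{d:hecke}.

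\begin{defn}
For a continuous representation $\rho$ of $\Z_p^\times$ on a finite free $A$-module, we set $\omega^\rho:=(\VV_A\otimes_A\rho)^{\Z_p^\times}$. This is a Hecke bundle by Galois descent.
\end{defn}

Over $\Ig_1$, the bundle $\omega$ has the $G$-invariant generator $dt/t$, and $\Ha=(dt/t)^{p-1}$.

\subsection{Invariant sections}
The group $G$ permutes the cusps of $X$ transitively. The standard cusp $\infty$ is fixed by the upper unipotent subgroup, and by $t_n:=\diag(n,n^{-1})\in G$ for all positive integers $n$ prime to $p$. The element $t_n$ sends the Tate parameter $q$ to $q^{n^{\pm2}}$, the sign depending on conventions. If $n\equiv1\bmod p^m$, it fixes each cusp of $\Ig_m$ above $\infty$.

\begin{lem}\label{l:cusp}\leavevmode
\begin{enumerate}
\item A non-zero $G$-invariant rational section of a Hecke bundle on $\Ig_m$ has neither a zero nor a pole at any cusp.
\item We have $\VV_A^G=A$, and $k(X)^{G_\ell}=k$ for every $\ell$.
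\item Let $f$ lie in the perfection of $R_m^\circ$. If $gf-f\in R_m$ for all $g\in G$, then $f\in R_m$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), it suffices to consider a cusp above $\infty$. The section comes from finite level, so it has a finite $q$-adic order there. For a suitable $n>1$, the element $t_n$ fixes the cusp and multiplies this order by $n^{\pm2}$. So the order is $0$.

If $f\in R_m^G$, then applying (1) to $f$ minus its value at a cusp shows that $f$ is constant. Thus $\VV^G=k$, and $\VV_A^G=A$ follows by induction on the length of $A$. An element of $k(X)^{G_\ell}$ is fixed by some $K(N)$, and hence by $t_n$ for a suitable power $n>1$ of $\ell$. So the same argument shows that it is constant.

For (3), let $i\geq0$ be minimal such that $h:=f^{p^i}$ lies in $R_m^\circ$. If $h$ had a pole at a cusp above $\infty$, then so would $t_nh-h$, because the two terms have different orders. The same applies to all translates of $h$, so $h\in R_m$. Suppose that $i>0$. Then $gh-h$ is a $p$-th power in $R_m$ for all $g$, so $dh$ is an invariant section of $\Omega^1(\log)$. It vanishes at the cusps, being a regular differential at finite level. By (1) we get $dh=0$. Hence $h$ is a $p$-th power in $R_m$, contradicting the minimality of $i$.
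\end{proof}

\begin{rmrk}
The cusps cannot be omitted from Thm.~\ref{t:main}. The $R_0^\circ$-module $(R_0^\circ)^{1/p}$ is an equivariant bundle of rank $p$. By Lem.~\ref{l:cusp}, its invariant sections over the Igusa tower are just the constants, so it is not the restriction of any $\omega^\rho$.
\end{rmrk}

\subsection{Hecke bundles on the complete curve}
By a \emph{Hecke bundle on $X_k$} we mean a $G$-equivariant vector bundle which, for some $N$, is $K(N)$-equivariantly pulled back from $X_{N,k}$.

\begin{prop}\label{p:filtration}
Every Hecke bundle $V$ on $X_k$ has a filtration by $G$-stable subbundles whose graded pieces are equivariantly isomorphic to integral powers of $\omega$.
\end{prop}
\begin{proof}
The upper unipotent group $\mathbb A_f^p$ acts smoothly on the fibre of $V$ at $\infty$. The kernel of this action is open and normalised by all $t_n$, so the action is trivial. It follows that for any $N_0\geq 3$ prime to $p$, the inertia groups of $X_k\to X_{N_0,k}$ act trivially on the fibres of $V$. As the ramification is tame, $V$ descends to $X_{N_0,k}$.

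We take $N_0=3$ if $p\neq3$, and $N_0=4$ if $p=3$. Then $X_{N_0,k}\cong\PP^1$, and $\omega$ has degree $1$ or $2$ respectively. So $V$ is the pullback of a sum of line bundles $\OO(d)$. At every finite level, the filtration by the degree $d$ is the Harder--Narasimhan filtration. Each $g\in G$ induces an isomorphism between two finite levels that is compatible with $V$, so this filtration is $G$-stable. We may therefore assume that $V=\OO(d)^r$.

Now $\End(V)=M_r(k)$ is finite-dimensional, so $G$ acts trivially on it. Hence $V$ is a sum of Hecke line bundles, and we may assume that $r=1$. Two actions on the same line bundle differ by a smooth character of $G$, so they agree. If $N_0=3$, this shows that $V\cong\omega^d$. If $N_0=4$, it shows that $V^{\otimes 2}\cong\omega^d$. The element $-1\in G$ acts trivially on $X$. It acts on $V$ by $\pm1$ and on $\omega$ by $-1$. Thus $d$ is even, and $V\cong\omega^{d/2}$.
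\end{proof}

\section{Extension across the supersingular locus}\label{s:ss}

In this section we show that in characteristic $p$, every Hecke bundle on the ordinary locus extends to $X_k$. This is a question about the stabiliser of a supersingular point.

\subsection{The stabiliser of a supersingular point}
Fix a supersingular point $x\in X(k)$. Let $B$ be the endomorphism algebra of the corresponding elliptic curve, which is the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. Let
\[\Gamma:=\SL_1(B),\qquad D:=\SL_1(B\otimes\Q_p)\]
be the groups of elements of reduced norm one. The group $D$ is profinite, and $\Gamma$ is dense in it. The level structure embeds $\Gamma$ into $G$ as the stabiliser of $x$, and $G$ acts transitively on the supersingular points of $X(k)$.

For a finite set $S$ of at least two primes $\ell$, let $\Gamma_S\subseteq\Gamma$ be the subgroup of elements lying in $\SL_2(\Z_\ell)$ for all $\ell\notin S$. We use the following facts.
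\begin{itemize}
\item[($\Gamma$1)] The group $\Gamma_S$ is a finitely generated cocompact lattice in $\prod_{\ell\in S}G_\ell$. By strong approximation, its projection to any proper subproduct is dense \cite[Chs.~5 and 7]{PR}.
\item[($\Gamma$2)] The abelianisation of $\Gamma_S$ is finite, by Margulis' normal subgroup theorem \cite[Ch.~VIII]{Mar91}.
\item[($\Gamma$3)] Every homomorphism from $\Gamma$ to a finite group extends continuously to $D$. This is a case of the Margulis--Platonov conjecture, proved in \cite{Mar80}; see also \cite[Ch.~9]{PR}.
\end{itemize}

\begin{lem}\label{l:subgroup}
Let $\Gamma'\subseteq\Gamma$ be a subgroup containing some $\Gamma_S$. Suppose that $\Gamma'\cap\Gamma_{S'}$ has finite index in $\Gamma_{S'}$ for every finite $S'\supseteq S$. Then $\Gamma'=\Gamma$.
\end{lem}
\begin{proof}
By ($\Gamma$1), the closure of $\Gamma'\cap\Gamma_{S'}$ in $\prod_{\ell\in S'\setminus S}G_\ell$ has finite index, so it is the whole group. Hence any element of $\Gamma_{S'}$ is the product of an element of $\Gamma'$ and an element of $\Gamma_{S'}$ that is integral at $S'\setminus S$. The latter lies in $\Gamma_S\subseteq\Gamma'$.
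\end{proof}

The next lemma will be needed in \S\ref{s:HT}.

\begin{lem}\label{l:H1Gamma}
Let $M$ be an $\F_p$-vector space, and let $C^\infty(D,M)$ be the space of locally constant functions with the translation action. Then $H^0(\Gamma,C^\infty(D,M))=M$ and $H^1(\Gamma,C^\infty(D,M))=0$.
\end{lem}
\begin{proof}
The first statement holds since $\Gamma$ is dense in $D$. For the second, let $c$ be a cocycle. The module $C^\infty(D,M)$ is a union of finite $D$-submodules, and each $\Gamma_S$ is finitely generated. So each $c(\Gamma_S)$ lies in a finite submodule $M_S$. Fix $S$. Then Lem.~\ref{l:subgroup} applies to the subgroup $c^{-1}(M_S)$, and shows that $c$ takes values in $M_S$.

Applying ($\Gamma$3) to the resulting homomorphism $\Gamma\to M_S\rtimes\Aut(M_S)$, we see that $c$ extends to a continuous cocycle on $D$. This is a coboundary, since $C^\infty(D,M)$ is coinduced.
\end{proof}

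\subsection{Invariant lattices}
We use superrigidity in the following form. A lattice in a product is called irreducible if it projects densely to each factor.

\begin{thm}[{\cite[Thm.~2]{Mon}}]\label{t:monod}
Let an irreducible cocompact lattice in a product $G_1\times\dots\times G_n$ of locally compact $\sigma$-compact groups act by isometries on a proper $\mathrm{CAT}(0)$ space, without a global fixed point. Then there is a non-empty closed invariant subset of the boundary on which the action extends to a continuous action of the product. This action factors through some $G_i$.
\end{thm}

Let $\F\subseteq k$ be a finite field. The group $\Sigma$ of continuous $\F$-algebra automorphisms of $\F((u))$ is compact and has an open pro-$p$ subgroup. In this subsection, \emph{semilinear} means semilinear with respect to an element of $\Sigma$. The following is an adaptation of the argument of Furstenberg's lemma \cite{Fur}.

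\begin{lem}\label{l:prop}
Let $V$ be a finite-dimensional $\F((u))$-vector space, and let $\CC\subseteq\PP(V)$ be closed. Suppose that $G_\ell$ acts continuously on $\CC$, and that the action of some dense subgroup is induced by a semilinear action on $V$. Then $G_\ell$ acts trivially on $\CC$.
\end{lem}
\begin{proof}
We may assume that $\CC$ spans $V$. Any two decompositions $V=\bigoplus V_j$ with $\CC\subseteq\bigsqcup\PP(V_j)$ then have a common refinement, so there is a unique finest one. The dense subgroup permutes the open and closed sets $\CC\cap\PP(V_j)$. By continuity so does $G_\ell$, which must then preserve each of them. We may thus assume that there is only one summand.

Let $U\subseteq G_\ell$ be an open pro-$\ell$ subgroup, and let $U'$ be its intersection with the dense subgroup. Choose a basis of $V$. We claim that $U'$ has relatively compact image in $\PGL(V)\rtimes\Sigma$.

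If not, there is a sequence $\gamma_n\in U'$ converging to some $g\in U$, acting on $\PP(V)$ by $a_n\sigma_n$, where $\sigma_n\to\sigma$ in $\Sigma$ and the matrices $a_n$ converge to a non-zero singular matrix $a$. Let $V':=\ker(a\sigma)$. Passing to a subsequence, the subspaces $\gamma_nV'$ converge to a subspace $V''$. Then $g$ maps $\CC\cap\PP(V')$ into $\PP(V'')$, and the rest of $\CC$ into $\PP(aV)$. Since $g\CC=\CC$ spans $V$, and $\dim V''+\dim aV=\dim V$, we obtain a non-trivial decomposition $V=V''\oplus aV$ as above. This contradiction proves the claim.

The closure of the image of $U'$ is therefore a compact group with an open pro-$p$ subgroup. Its image in the homeomorphism group of $\CC$ is compact, and so contains the image of $U$. As $U$ is pro-$\ell$, it acts through a finite quotient. The kernel of the action of $G_\ell$ is thus open and normal, so it is all of $G_\ell$.
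\end{proof}

\begin{lem}\label{l:lattice}
Any semilinear action of $\Gamma_S$ on $\F((u))^r$ preserves an $\F[[u]]$-lattice.
\end{lem}
\begin{proof}
We use induction on $r$. Suppose first that there is a non-zero proper stable subspace. Choose stable lattices in the subspace and in the quotient, and a linear splitting. Since $\Gamma_S$ is finitely generated, the sum of the two lattices becomes stable once the first is multiplied by a large power of $u^{-1}$.

Now suppose that there is no such subspace. The group $\Gamma_S$ acts by isometries on the Bruhat--Tits building of $\PGL_r(\F((u)))$, which is a proper $\mathrm{CAT}(0)$ space. Assume that it has no fixed point. Then Thm.~\ref{t:monod} gives a non-empty closed subset $\CC$ of the boundary on which the action extends continuously to some $G_\ell$, in which $\Gamma_S$ is dense. The type of a boundary point is preserved by $\Gamma_S$, and hence by $G_\ell$. So we may assume that all points of $\CC$ have the same type. Then $\CC$ is a closed subset of a variety of non-trivial flags in $\F((u))^r$. Using a Pl\"ucker embedding, Lem.~\ref{l:prop} shows that $\Gamma_S$ fixes such a flag, contrary to our assumption.

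So there is a fixed point, and the orbit of any lattice is bounded up to homothety. The action on covolumes of lattices is a homomorphism $\Gamma_S\to\Z$, which is trivial by ($\Gamma$2). Hence the orbit is bounded, and the sum of its members is a stable lattice.
\end{proof}

\begin{prop}\label{p:extend}
Every Hecke bundle $V$ on $X_k^{\ord}$ extends to a Hecke bundle on $X_k$.
\end{prop}
\begin{proof}
The tower is \'etale at $x$, so a rational function $u$ that is a uniformiser at finite level identifies the completed local ring at $x$ with $k[[u]]$. The group $\Gamma$ acts on $V_x:=V\otimes_{R_0}k((u))$. Choose a basis of $V$ over $k(X)$. Any element of $k(X)$ has an expansion in $u$ with coefficients in a finite field. Since $\Gamma_S$ is finitely generated, its action on $V_x$ is thus the base change of a semilinear action on $\F_S((u))^r$, for some finite field $\F_S$.

Fix $S$. By Lem.~\ref{l:lattice}, there is a $\Gamma_S$-stable lattice $\Lambda\subseteq V_x$ defined over $\F_S$. For $S'\supseteq S$, the $\Gamma_{S'}$-orbit of $\Lambda$ consists of lattices defined over one finite field, and it is bounded by Lem.~\ref{l:lattice} again. So it is finite. By Lem.~\ref{l:subgroup}, the lattice $\Lambda$ is stable under $\Gamma$.

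We can therefore translate $\Lambda$ by $G$ to obtain a well-defined lattice at every supersingular point of $X_k$. By smoothness, $V$ is $K(N)$-equivariantly pulled back from some level $N$. Our family of lattices is $K(N)$-invariant, so it defines a lattice at each supersingular point of $X_{N,k}$. These lattices determine an extension of $V$ to $X_{N,k}$, whose pullback to $X_k$ is $G$-stable.
\end{proof}

\section{Hecke cohomology via the Hodge--Tate period map}\label{s:HT}

The goal of this section is the following vanishing theorem.

\begin{thm}\label{t:vanishing}
Let $c:G\to R_m$ be a $1$-cocycle. Then there is $f\in\VV$ such that $c(g)=gf-f$ for all $g\in G$.
\end{thm}

\subsection{The perfectoid modular curve}
Let $C$ be a completed algebraic closure of $W[1/p]$, and let $\mathfrak m\subseteq\OO_C$ be the maximal ideal. The word \emph{almost} refers to $\mathfrak m$. Fix compatible primitive roots of unity $\zeta_{p^n}\in C$.

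Let $\XX$ be the limit, as a diamond, of the compactified modular curves over $C$ of all full levels $Np^n$ with fixed Weil pairing. It is spatial and connected, and it has commuting actions of $G$ and $\SL_2(\Z_p)$. Away from the cusps it carries a universal basis $(e_1,e_2)$ of $T_pE$.

All cohomology of diamonds and their quotients is taken in the $v$-topology. The sheaf $\OO^+/p$ comes from the \'etale site \cite[\S2]{MW}. So on spatial diamonds its cohomology, like that of constant sheaves, agrees with \'etale cohomology and commutes with cofiltered limits \cite[\S14]{Sch17}. We use the following facts.

\begin{itemize}
\item[(P1)] There is a $G$-invariant and $\SL_2(\Z_p)$-equivariant map $\pi:\XX\to\PP^1$ \cite[\S III.3]{Sch15}. The images of $e_1,e_2$ under the Hodge--Tate map extend to $G$-invariant sections $s,s'$ of $\omega$, and the coordinate $z$ on $\PP^1$ pulls back to $-s'/s$; see \cite[\S3]{BHW}. The rank one points of the fibre $z=0$ lie in the ordinary locus. At these points, $s$ generates the integral structure $\omega^+\subseteq\omega$.
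\item[(P2)] Let $\Omega=\PP^1\setminus\PP^1(\Q_p)$. Then $\pi^{-1}(\Omega)=(\mathcal M\times G)/\Gamma$, where $\mathcal M$ is a connected component of the Lubin--Tate space at infinite level. The map $\pi:\mathcal M\to\Omega$ is a pro-\'etale $D$-torsor, and $\Gamma$ acts on $\mathcal M$ through $D$. This is the uniformisation of the supersingular locus together with the isomorphism between the Lubin--Tate and Drinfeld towers \cite[\S7]{SW}, \cite[\S4]{CS}.
\item[(P3)] For $Y$ smooth and proper over $C$, the map $H^i(Y,\F_p)\otimes\OO_C/p\to H^i(Y,\OO^+/p)$ is an almost isomorphism \cite[Thm.~5.1]{Sch13}. Passing to the limit, the same holds for $Y=\XX$.
\end{itemize}

\subsection{The Hecke quotient}
Let $\YY:=[\XX/G]$ be the quotient $v$-stack. We still write $\pi$ for the induced map $\YY\to\PP^1$. For $U\subseteq\PP^1$ open, we write $\XX_U$ and $\YY_U$ for its preimages.

\begin{lem}\label{l:global}
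The module $H^1(\YY,\OO^+/p)$ is almost zero.
\end{lem}
\begin{proof}
By (P3) and the Cartan--Leray spectral sequence for $\XX\to\YY$, it suffices to show that $H^1(\YY,M)=0$ for the constant sheaf $M=\OO_C/p$. As $H^1(G,M)=0$, this group injects into $H^1(\XX,\F_p)\otimes M$. Applying linear forms on $M$, we are reduced to showing that any $G$-equivariant $\F_p$-torsor $\mathcal T$ on $\XX$ is trivial as a torsor.

The torsor $\mathcal T$ comes from a finite level $Np^n$ with $n\geq1$. Increasing $N$, we may assume that this is compatible with the action of $K(N)$. We also obtain an action on $\mathcal T$ of the principal congruence subgroup of level $p^n$ in $\SL_2(\Z_p)$. The commutator of any element of this subgroup with $G$ is a homomorphism $G\to\Aut(\mathcal T)=\F_p$, hence trivial. So $\mathcal T$ descends $G$-equivariantly to the tower of level $p^n$ at $p$ and arbitrary tame level.

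We now pass to complex points via an isomorphism $C\cong\mathbb C$. Away from the cusps, this tower is $\Delta\backslash(\mathcal H\times G)$, where $\mathcal H$ is the upper half-plane and
\[\Delta:=\ker\big(\SL_2(\Z_{(p)})\to\SL_2(\Z/p^n)\big).\]
The pullback of $\mathcal T$ to $\mathcal H$ is $\Delta$-equivariant, so it defines a homomorphism $\varphi:\Delta\to\F_p$. Its restriction to $\Gamma(Np^n)$ is the monodromy of $\mathcal T$ at level $Np^n$. Any unipotent element of $\Delta$ has a power prime to $p$ in $\Gamma(Np^n)$. Since $\mathcal T$ is unramified at the cusps, $\varphi$ therefore kills all unipotent elements.

These elements generate $\Delta$. Indeed, in $\Delta$ we have
\[\mat abcd=\mat10{c/a}1\mat a00{1/a}\mat1{b/a}01,\]
and applying this to the unipotent matrix $\mat a{1-a}{a-1}{2-a}\in\Delta$ shows that the diagonal factor is a product of unipotent elements. Hence $\varphi=0$.
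\end{proof}

\begin{lem}\label{l:omega}
For any open $T\subseteq\Omega$, the map $\pi^*:H^1(T,\OO^+/p)\to H^1(\YY_T,\OO^+/p)$ is an isomorphism.
\end{lem}
\begin{proof}
By (P2), we have $\YY_\Omega=[\mathcal M/\Gamma]$. Let $Y\to T$ be a strictly totally disconnected perfectoid space, and set $M:=H^0(Y,\OO^+/p)$. The torsor $\mathcal M$ is trivial over $Y$, so $\YY\times_{\PP^1}Y=[(Y\times D)/\Gamma]$. The cohomology of $\OO^+/p$ on $Y\times D$ is $C^\infty(D,M)$, concentrated in degree $0$. Lem.~\ref{l:H1Gamma} now shows that over $T$ we have $\pi_*(\OO^+/p)=\OO^+/p$ and $R^1\pi_*(\OO^+/p)=0$. We conclude by the Leray spectral sequence.
\end{proof}

We can now control the cohomology near a rational point.

\begin{prop}\label{p:disc}
Let $U_0=\{|z|\leq r\}$, where $r<1$ lies in $|C^\times|$ but not in $|\Q_p^\times|$. Then the map $\pi^*:H^1(U_0,\OO^+/p)\to H^1(\YY_{U_0},\OO^+/p)$ is almost surjective.
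\end{prop}
\begin{proof}
We omit the coefficients $\OO^+/p$. Let $\sigma\in\SL_2(\Z_p)$ act by $z\mapsto z+1$. We cover $\PP^1$ by
\[U:=U_0\sqcup\sigma U_0\qquad\text{and}\qquad U':=\{|z|\geq r,\ |z-1|\geq r\}.\]
The intersection is $T=T_0\sqcup\sigma T_0$, where $T_0=\{|z|=r\}$. By the choice of $r$, it lies in $\Omega$.

Let $\xi_0\in H^1(\YY_{U_0})$, and set $\xi:=(\xi_0,-\sigma\xi_0)\in H^1(\YY_U)$. By Lem.~\ref{l:omega}, the restriction of $\xi$ to $\YY_T$ is $\pi^*\tau$ for a class $\tau=(\tau_0,-\sigma\tau_0)\in H^1(T)$. The image of $\tau$ under the Mayer--Vietoris boundary map $H^1(T)\to H^2(\PP^1)$ is $\delta-\sigma\delta$, where $\delta$ is the boundary of $\tau_0$ for the cover by $U_0$ and $\{|z|\geq r\}$. Now $\sigma$ acts trivially on $H^2(\PP^1,\F_p)$. So by (P3), the class $\delta-\sigma\delta$ is killed by $\mathfrak m$.

Given $\eta\in\mathfrak m$, we can therefore write $\eta\tau=\beta|_T-\beta'|_T$ with $\beta\in H^1(U)$ and $\beta'\in H^1(U')$. The classes $\eta\xi-\pi^*\beta$ on $\YY_U$ and $-\pi^*\beta'$ on $\YY_{U'}$ agree on $\YY_T$, so they come from a class on $\YY$. By Lem.~\ref{l:global}, it follows that $\eta\xi-\pi^*\beta$ is killed by $\mathfrak m$. Since $\mathfrak m^2=\mathfrak m$, this proves the proposition.
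\end{proof}

\subsection{Proof of the vanishing theorem}
\begin{proof}[Proof of Thm.~\ref{t:vanishing}]
We may assume that $m\geq1$. We shall spread out $c$ to a class on some $\YY_{U_0}$, and then restrict this class to the fibre $z=0$.

\emph{Step 1: the values of $c$ have bounded pole order.} Consider the Hecke bundle $V=R_m\oplus R_0e$ on $X_k^{\ord}$ defined by $ge=e+c(g)$. By Prop.~\ref{p:extend}, it extends to a Hecke bundle $\overline V$ on $X_k$. Twisting $\overline V$ by a multiple of the supersingular divisor, which is $G$-stable, we may assume that $e$ is a regular section. Then all $c(g)=ge-e$ are regular sections of $\overline V$. As $\overline V$ comes from finite level, the functions $c(g)$ have uniformly bounded pole order above the supersingular points.

\emph{Step 2: spreading out.} Let $\varpi:=\zeta_{p^m}-1$. Let $\mathcal S$ be the limit over $N$ of the special fibres of the Katz--Mazur models of level $Np^m$ over $W[\zeta_{p^m}]$. It is reduced, and at each level its ordinary locus is a disjoint union of smooth curves indexed by $\PP^1(\Z/p^m)$ \cite[Thms.~10.9.1 and 13.7.6]{KM}. On one of these components, $e_2$ maps to zero in the \'etale quotient of $E[p^m]$, and $e_1$ generates this quotient. By Cartier duality, this component maps equivariantly to $\Ig_m$. We pull back $c$ along this map, and extend it by zero to the other ordinary components.

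Near the supersingular points, $\mathcal S$ is pro-\'etale over any fixed level $N$. By Step 1, there is thus a single $n$ such that $\Ha^nc$ is a cocycle with values in $H^0(\mathcal S,\omega^w)$, where $w=n(p-1)$. Specialisation gives a $G$-equivariant map
\[H^0(\mathcal S,\omega^w)\longrightarrow H^0\big(\XX,(\omega^+)^{\otimes w}/\varpi\big).\]

Choose $\epsilon\in\mathfrak m$ with $|\epsilon^w|>|\varpi|$. The locus in $\XX$ where $\epsilon\omega^+\subseteq\OO^+s$ is open. By (P1), it contains the fibre $z=0$, which is the intersection of the quasi-compact open sets $\{|z|\leq r\}$. By compactness of the constructible topology, it contains $\XX_{U_0}$ for some $U_0$ as in Prop.~\ref{p:disc}. Set $a:=p\epsilon^w/\varpi$, which is non-zero in $\OO_C/p$. Over $\XX_{U_0}$, multiplication by $as^{-w}$ is a $G$-equivariant map $(\omega^+)^{\otimes w}/\varpi\to\OO^+/p$. We obtain a cocycle
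\[as^{-w}\Ha^nc:G\longrightarrow H^0(\XX_{U_0},\OO^+/p),\]
and hence a class $\xi_0\in H^1(\YY_{U_0},\OO^+/p)$.

\emph{Step 3: restriction to the Igusa variety.} Let $P$ be the perfection of $\varinjlim_mR_m^\circ$. This is the ring of functions on the perfect Igusa variety, which classifies polarised isomorphisms $\Q_p/\Z_p\times\mu_{p^\infty}\cong E[p^\infty]$. By Serre--Tate theory, the universal object lifts canonically to $W(P)$; see \cite[\S4.3]{CS} and \cite{Howe}. Let $\ZZ$ be the generic fibre of $\Spf\big(W(P)\widehat\otimes_W\OO_C\big)$. It is affinoid perfectoid, so $H^0(\ZZ,\OO^+/p)$ is almost isomorphic to $P\otimes_k\OO_C/p$.

The basis $e_1=1$, $e_2=(\zeta_{p^i})_i$ of $T_p(\Q_p/\Z_p\times\mu_{p^\infty})$ defines a $G$-equivariant map $\ZZ\to\XX$. Under this map $z$ pulls back to $0$, and $s$ to $dt/t$. The specialisation to $\mathcal S$ lands in the component chosen in Step 2, compatibly with the maps to $\Ig_m$. Since $\Ha=(dt/t)^{p-1}$, the pullback of $\xi_0$ is the class of $c\otimes a$ in
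\[H^1\big(G,H^0(\ZZ,\OO^+/p)\big)\subseteq H^1\big([\ZZ/G],\OO^+/p\big).\]

On the other hand, the map $[\ZZ/G]\to U_0$ factors through the point $\Spa(C,\OO_C)$, which has no higher cohomology. So by Prop.~\ref{p:disc}, the pullback of $\xi_0$ is killed by $\mathfrak m$. Hence for every $\eta\in\mathfrak m$, the cocycle $c\otimes\eta a$ is a coboundary in $P\otimes_k\OO_C/p$.

Choose $\eta$ such that $\eta a\neq0$ in $\OO_C/p$, and apply a $k$-linear form $\OO_C/p\to k$ sending $\eta a$ to $1$. We find $f\in P$ with $c(g)=gf-f$ for all $g$. This $f$ lies in the perfection of $R_{m'}^\circ$ for some $m'\geq m$. By Lem.~\ref{l:cusp}.(3), it lies in $R_{m'}\subseteq\VV$.
\end{proof}

\section{Hecke bundles with torsion coefficients}\label{s:torsion}

We now combine the last three sections to prove case (a) of Thm.~\ref{t:main}, and then deduce Thm.~\ref{t:q}.

\subsection{The classification}
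\begin{prop}\label{p:trivial}
Let $V$ be a Hecke bundle on the ordinary locus over $A$. Then for $m$ large enough, $V\otimes_{R_A}R_{m,A}$ has a $G$-invariant basis.
\end{prop}
\begin{proof}
Suppose first that $A=k$, and argue by induction on the rank $r$. By Props.~\ref{p:extend} and \ref{p:filtration}, there is an equivariant exact sequence
\[0\to V'\to V\to\omega^j\to0.\]
Over some $\Ig_m$, the bundle $V'$ has an invariant basis and $\omega^j$ has an invariant generator. As $\Ig_m$ is affine, this generator lifts to a section $e$ of $V$. Then $g\mapsto ge-e$ is a cocycle with values in $R_m^{r-1}$. By Thm.~\ref{t:vanishing}, after increasing $m$ we can modify $e$ to be invariant.

In general, we use induction on the length of $A$. Let $I\subseteq A$ be an ideal of length one. Choose an invariant basis of $V/IV$ over some $\Ig_{m,A/I}$, and lift it to a basis $(e_i)$ over $\Ig_{m,A}$. The cocycles $g\mapsto ge_i-e_i$ take values in $IV\otimes_{R_A}R_{m,A}$, which this basis identifies equivariantly with $R_m^r$. We conclude by Thm.~\ref{t:vanishing} as before.
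\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:main} in case (a)]
For a Hecke bundle $V$, set $\rho(V):=(V\otimes_{R_A}\VV_A)^G$. By Prop.~\ref{p:trivial} and Lem.~\ref{l:cusp}.(2), this is a finite free $A$-module with a smooth action of $\Z_p^\times$, and
\[\VV_A\otimes_A\rho(V)\longrightarrow V\otimes_{R_A}\VV_A\]
is an isomorphism. Taking $\Z_p^\times$-invariants gives $\omega^{\rho(V)}=V$. Conversely, Galois descent gives $\omega^\rho\otimes_{R_A}\VV_A=\VV_A\otimes_A\rho$, and taking $G$-invariants gives $\rho(\omega^\rho)=\rho$.
\end{proof}

Cor.~\ref{c:weight} is the case of rank one.

\subsection{Application to $q$-expansions}
\begin{proof}[Proof of Thm.~\ref{t:q}]
By the $q$-expansion principle, the form and its weight are unique if they exist. Passing to the limit, we may thus assume that $A$ is Artinian.

Let $d$ run through the squarefree positive integers prime to $p$, and set $K_d:=\diag(d,1)^{-1}K\diag(d,1)$. The matrix $\diag(d,1)$ induces an automorphism of $R_A$ which acts on $q$-expansions by $q\mapsto q^d$. Let $u_d:=f(q^d)/f(q)$. By assumption, $u_\ell$ is a unit in $R_A$ that is fixed by $K\cap K_\ell$. For $\ell\nmid d$, it follows that
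\[u_{d\ell}/u_d=u_\ell(q^d)\]
is a unit in $R_A$ that is fixed by $K_d\cap K_{d\ell}$. In particular, all $u_d$ lie in $R_A^\times$.

Let $K_d$ act semilinearly on the free module $V=R_Ae$ by fixing the generator $u_de$. By the above, the actions of $K_d$ and $K_{d\ell}$ agree on their intersection. Now $G$ acts on the restricted product of the Bruhat--Tits trees of the $G_\ell$. This is a simply connected cube complex, and the cube whose vertices have stabilisers $K_d$ is a strict fundamental domain. Hence $G$ is the amalgam of the groups $K_d$ along the edge groups $K_d\cap K_{d\ell}$; apply \cite[Cor.~II.12.21]{BH} to finitely many primes at a time. So the actions combine to make $V$ a Hecke line bundle.

By Thm.~\ref{t:main}, there is an isomorphism $V\cong\omega^\kappa$ for some character $\kappa$. The image of $e$ is a nowhere vanishing form $h$ of level one and weight $\kappa$. The form $u_dh$ is fixed by $K_d$, which contains the upper unipotent matrices with entry in $d^{-1}\widehat\Z^p$. So its $q$-expansion $f(q^d)h(q)/f(q)$ lies in $A[[q^d]]$. Thus $h(q)/f(q)$ lies in $A[[q^d]]$ for every $d$, and is therefore a constant in $A^\times$.
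\end{proof}

\section{Rigid analytic Hecke bundles}\label{s:rigid}

In this final section, we deduce case (b) of Thm.~\ref{t:main}. Let $L$ be a finite extension of $W[1/p]$ with uniformiser $\lambda$. Let $\Spf R_N^+$ be the formal ordinary locus of $X_N$ over $\OO_L$, and let $R^+:=\varinjlim_NR_N^+$, so that $R_L=R^+[1/p]$. A continuous representation $\rho$ of $\Z_p^\times$ over $L$ preserves a lattice. One defines $\omega^\rho$ at each level $N$ by applying the construction of \S\ref{s:cusps} to this lattice modulo $\lambda^n$, passing to the limit, and inverting $p$.

\subsection{Integral structures}
The localisation $\mathfrak o:=R^+_{(\lambda)}$ is a discrete valuation ring with uniformiser $\lambda$ and residue field $k(X)$, and $G$ acts on it. Let $\mathcal K$ be its field of fractions. We fix a Hecke bundle $V$ of rank $r$ over $L$. By a \emph{lattice} we mean an $\mathfrak o$-lattice in $V\otimes_{R_L}\mathcal K$. By smoothness, each lattice has open stabiliser in $G$.

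\begin{lem}\label{l:oneprime}
There is a prime $\ell$ such that $G_\ell$ preserves a lattice.
\end{lem}
\begin{proof}
Let $\widehat V$ be the base change of $V$ to the completion of $\mathcal K$. The element $a_\ell:=\diag(\ell,\ell^{-1})\in G_\ell$ acts on $\widehat V$ bijectively, and semilinearly for an isometric automorphism of this field. By \cite[\S14.4]{Ked}, such a difference module is uniquely a direct sum of pure submodules of distinct slopes. Moreover, as the valuation is discrete, a module that is pure of slope $0$ has a lattice on which $a_\ell$ acts bijectively.

The summands are characterised by the growth of $a_\ell^nv$ as $n\to\pm\infty$. As the $a_\ell$ commute, we obtain a simultaneous decomposition $\widehat V=\bigoplus_\alpha\widehat V_\alpha$. Here $\alpha$ runs through a set of at most $r$ functions on the primes, and $\widehat V_\alpha\ne0$ is pure of slope $\alpha(\ell)$ for each $a_\ell$.

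The Weyl element of $G_\ell$ conjugates $a_\ell$ to its inverse and commutes with the other $a_{\ell'}$. So our finite set of functions is stable under changing the sign at any one prime. It follows that each $\alpha$ has finite support.

Choose $\ell$ outside all these supports. Then the orbit of any lattice under the powers of $a_\ell$ is bounded. The compact group $\SL_2(\Z_\ell)$ preserves some lattice, and by the Cartan decomposition the $G_\ell$-orbit of this lattice is bounded. The sum of its members is $G_\ell$-stable.
\end{proof}

\begin{lem}\label{l:allprimes}
Any $G_\ell$-stable lattice $\Lambda$ is $G$-stable.
\end{lem}
\begin{proof}
All modules in this proof are $\mathfrak o$-modules with semilinear group actions. Choose a composition series of $\Lambda/\lambda\Lambda$ as a $G_\ell$-module, with simple quotients $Q_i$. By Lem.~\ref{l:cusp}.(2), we have $k(X)^{G_\ell}=k$. So the spaces $\Hom_{G_\ell}(Q_i,Q_j)$ are finite-dimensional over $k$.

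Let $\ell'\neq\ell$ be another prime different from $p$. By smoothness, there is an open pro-$\ell'$ subgroup $U\subseteq G_{\ell'}$ which preserves $\Lambda$ and the composition series, and which acts trivially on all $\Hom_{G_\ell}(Q_i,Q_j)$.

Let $M$ be any $(G_\ell\times U)$-module of finite length whose composition factors are among the $Q_i$. We claim that every $G_\ell$-submodule $M'\subseteq M$ is $U$-stable. The group $U$ acts unipotently on the finite-dimensional $k$-vector space $\Hom_{G_\ell}(Q_i,M)$. As $U$ is pro-$\ell'$, it acts trivially. Hence every simple $G_\ell$-submodule of $M$ is $U$-stable. Dividing by a simple submodule of $M'$, the claim follows by induction on the length.

Applying the claim to $M=\lambda^{-n}\Lambda/\lambda^n\Lambda$ for all $n$, we see that $U$ fixes every $G_\ell$-stable lattice. The action of $G_{\ell'}$ on the set of these lattices thus has open kernel, so it is trivial. Therefore $\Lambda$ is stable under every $G_{\ell'}$. It is also stable under an open subgroup of $G$, and these groups together generate $G$.
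\end{proof}

\subsection{The classification on the generic fibre}
\begin{proof}[Proof of Thm.~\ref{t:main} in case (b)]
By Lems.~\ref{l:oneprime} and \ref{l:allprimes}, there is a $G$-stable lattice $\Lambda$. For $N$ large enough, $V$ and $\Lambda$ come $K(N)$-equivariantly from a projective $R_N^+[1/p]$-module $V_N$ and a lattice $\Lambda_N$ over $(R_N^+)_{(\lambda)}$. The intersection $V_N^+:=V_N\cap\Lambda_N$ is a finitely generated reflexive module over the regular two-dimensional ring $R_N^+$, so it is projective. Since $R^+=R_L\cap\mathfrak o$, it follows that
\[V^+:=V_N^+\otimes_{R_N^+}R^+=V\cap\Lambda.\]
In particular, $V^+$ is $G$-stable.

Each $V^+/\lambda^n$ is a Hecke bundle over $\OO_L/\lambda^n$. By case (a), there are compatible representations $\rho_n$ and compatible equivariant isomorphisms $V^+/\lambda^n\cong\omega^{\rho_n}$. Taking $K(N)$-invariants, these descend to level $N$; here the formation of invariants commutes with reduction because the tower is tamely ramified. Passing to the limit and inverting $p$, we obtain an isomorphism $V\cong\omega^\rho$ with $\rho:=(\varprojlim\rho_n)[1/p]$. It is $G$-equivariant, as this can be checked modulo each $\lambda^n$.

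Finally, any equivariant map $\omega^\rho\to\omega^{\rho'}$ preserves the integral structures after multiplication by a power of $p$. By case (a) applied modulo each $\lambda^n$, it comes from a unique map $\rho\to\rho'$. So the functor is also fully faithful.
\end{proof}

\end{document}
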